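\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\title{Cost Sharing Rules with a Unique Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rules for sharing a strictly convex cost under which the demand game has exactly one Nash equilibrium at every profile of convex preferences. Moulin and Shenker (1992) proved that the serial rule is the only smooth anonymous rule with this property. We show that continuity can replace smoothness. We also treat asymmetric rules for a divisible good and any number of agents. If a continuous rule has a unique equilibrium and charges nothing for a zero demand, then it bills every agent at marginal cost along some production path. Among rules that charge nothing for a zero demand and have continuous marginal prices, equilibrium is unique exactly when the path can be drawn without anticipating unmet demands. Three-agent examples show that both directions of this equivalence fail when price schedules have kinks.
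\end{abstract}

We describe the cost sharing rules under which the users of a common technology always face a unique equilibrium. Each agent announces a demand for a divisible good, the total is produced at increasing marginal cost, and the rule divides the bill. Uniqueness is a valuable property here. It makes the equilibrium immune to coalitional deviations, and it yields a group strategy-proof direct mechanism.

Moulin and Shenker (1992) showed that their serial rule has a unique equilibrium at all convex preferences, and that no other smooth anonymous rule does. Their converse uses the differential method of Satterthwaite and Sonnenschein (1981), which finds an acyclic pattern of zeros in the matrix of derivatives of the rule. That method is silent about rules that are not differentiable, although kinks arise as soon as one agent is made to wait for another. Among asymmetric rules, those that follow a fixed production path share the incentive properties of the serial rule (Friedman, 2002). Converse results are known when the good comes in indivisible units (Moulin, 1999) and when there are two agents (Leroux, 2008).\footnote{An unpublished manuscript of Shenker (1992), which we have not seen, studies smooth strategy-proof mechanisms in production economies.} To our knowledge, two questions have remained open. Does the Moulin--Shenker theorem hold without smoothness? And which asymmetric rules have a unique equilibrium when the good is divisible and there are three or more agents?

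We prove three theorems, all for continuous rules and any number of agents. The first shows that a rule with a unique equilibrium, if it charges nothing for a zero demand, must bill each agent at marginal cost along a monotone production path. Path formulas are usually derived from additivity in the cost function (Friedman and Moulin, 1999; Friedman, 2004). Here the cost function is fixed and the path comes from incentives. The second theorem answers the first question: the serial rule is the only continuous, anonymous rule with nonnegative shares and a unique equilibrium. The third answers the second question for rules that charge nothing for a zero demand and have continuous marginal prices. Equilibrium is unique if and only if the path depends, at each moment, only on the demands that have already been met.

One might expect the third theorem to extend to rules with kinks, as the second does. It does not. We construct a three-agent rule with a unique equilibrium in which one agent's demand decides how output was divided between the other two before her own demand was met.

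Our proofs do not differentiate one agent's share with respect to another's demand. We instead work backward from a demand profile. A covering lemma finds a small reduction in demands from which no agent gains more than a negligible amount. Budget balance then forces the reduction onto agents whose marginal price equals marginal cost, and repeating the step traces a path to the origin.

Section \ref{sec:prelim} sets up the model and reduces uniqueness to a test on pairs of demand profiles. Section \ref{sec:paths} constructs the paths, Section \ref{sec:serial} treats symmetric rules, and Section \ref{sec:seq} treats asymmetric ones. Section \ref{sec:example} gives the three-agent construction, and Section \ref{sec:disc} says what remains open. Most proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the set of agents, with $n\ge2$. A demand profile is a vector $q\in\R^n_+$, and $|q|=\sum_i q_i$ is its total. We write $q\gg0$ if all demands are positive, $e_j$ for the $j$th unit vector, and $\wedge$ for the coordinatewise minimum. The cost function $C:\R_+\to\R_+$ is increasing, strictly convex and differentiable, with $C(0)=0$. Marginal cost $c=C'$ is therefore continuous and strictly increasing.

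A \textbf{rule} is a continuous map $\xi:\R^n_+\to\R^n$ such that $\sum_i\xi_i(q)=C(|q|)$ and each share $\xi_i$ is strictly increasing in $q_i$. It is \textbf{normalized} if $\xi_i(q)=0$ whenever $q_i=0$. It is \textbf{anonymous} if permuting the demands permutes the shares. It \textbf{treats equals equally} if $q_i=q_j$ implies $\xi_i(q)=\xi_j(q)$.

\begin{example}
The following are familiar normalized rules.
\begin{enumerate}
\item Average cost pricing: $\xi_i(q)=q_iC(|q|)/|q|$ for $q\ne0$.
\item Priority: $\xi_i(q)=C(q_1+\dots+q_i)-C(q_1+\dots+q_{i-1})$.
\item The serial rule: if $q_1\le\dots\le q_n$, put $s_0=0$ and $s_k=\sum_j (q_j\wedge q_k)$. Then
\[\xi_i(q)=\sum_{k\le i}\frac{C(s_k)-C(s_{k-1})}{n-k+1}.\]
\end{enumerate}
\end{example}

An agent's utility $u(t,y)$ depends on her consumption $t\ge0$ and her payment $y\in\R$. Let $\U$ be the set of utilities that are continuous, quasi-concave, nondecreasing in $t$, strictly decreasing in $y$, and constant in $t$ beyond some level. The level may depend on $u$, and it guarantees that best responses exist. In the \textbf{demand game}, agent $i$ chooses $q_i$ and obtains $u_i(q_i,\xi_i(q))$.

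\begin{definition}
A rule is \textbf{determinate} if the demand game has exactly one pure Nash equilibrium at every profile in $\U^n$.
\end{definition}

When $\xi_i$ is convex in $q_i$, let $p_i^-(q)$ and $p_i^+(q)$ be its left and right derivatives in $q_i$, with $p_i^-(q)=0$ if $q_i=0$. Any number in $[p_i^-(q),p_i^+(q)]$ is a \textbf{price} for $i$ at $q$.

\begin{definition}
Agent $i$ \textbf{separates} $q$ and $q'$ if $q_i\ne q_i'$ and, with the profiles labeled so that $q_i<q_i'$,
\[p_i^+(q)\le\frac{\xi_i(q')-\xi_i(q)}{q_i'-q_i}\le p_i^-(q')\qquad\text{and}\qquad p_i^+(q)<p_i^-(q').\]
\end{definition}

Such an agent cannot be best responding at both profiles, whatever her preferences. A revealed preference argument shows that this is the only way to exclude multiple equilibria.

\begin{proposition}\label{prop:test}
A rule is determinate if and only if every $\xi_i$ is convex in $q_i$ and every two distinct profiles are separated by some agent.
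\end{proposition}

\begin{corollary}\label{cor:gsp}
Under a determinate rule, no coalition can make all its members strictly better off by deviating from the equilibrium. Nor can it do so by misreporting preferences to the mechanism that computes the equilibrium.
\end{corollary}

Our hypotheses can be weakened when the rule has more regularity.

\begin{proposition}\label{prop:lip}
Let $\xi$ be continuous with $\sum_i\xi_i(q)=C(|q|)$, and let each $\xi_i(\cdot,q_{-i})$ be nondecreasing and Lipschitz on bounded intervals. If the demand game never has more than one equilibrium, then $\xi$ is a determinate rule.
\end{proposition}

This covers continuously differentiable rules. It also covers every way of splitting the cost in which each share is nondecreasing in all demands. In that case no share can grow faster than total cost, so continuity need not be assumed.

\section{Marginal Cost Paths}\label{sec:paths}

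Imagine that output is produced at unit speed, and that each bit is handed to some agent who pays its marginal cost.

\begin{definition}
A \textbf{path} to $q$ is a nondecreasing map $\gamma:[0,|q|]\to\R^n_+$ with $|\gamma(s)|=s$ and $\gamma(|q|)=q$. It is a \textbf{marginal cost path} for $\xi$ if
\[\xi_i(\gamma(s))=\int_0^s c\,d\gamma_i\qquad\text{for all $i$ and $s$.}\]
A marginal cost path is \textbf{tight} if each $\gamma_i$ is constant near every $s$ at which $p_i^+(\gamma(s))<c(s)$.
\end{definition}

Paths are $1$-Lipschitz in the $\ell_1$ norm. Along a tight path, an agent is served only while her next unit is priced at marginal cost or above. For the serial rule, the path runs through the profiles $q\wedge(\lambda,\dots,\lambda)$ as $\lambda$ increases.

\begin{theorem}\label{thm:path}
Let $\xi$ be determinate and normalized. Then $p_i^+(q)\le c(|q|)$ for all $i$ and $q$, and there is a tight marginal cost path to every profile.
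\end{theorem}

The proof has three parts. First, at every nonzero profile some agent's price is exactly marginal cost. Otherwise small changes in demands would raise total surplus, and a covering lemma would spread the gain over all agents who move. Second, with linear utilities, marginal cost at the equilibrium is a continuous selection from the agents' valuations. Normalization forces it to be the largest one, so no price exceeds marginal cost. Third, we reduce demands in small steps and pass to the limit.

The theorem shows that a strong form of fairness comes with uniqueness.

\begin{corollary}
Under a determinate normalized rule, every coalition $S$ pays at least its stand-alone cost $C(\sum_{i\in S}q_i)$, and at most its incremental cost $C(|q|)-C(\sum_{i\notin S}q_i)$.
\end{corollary}

\begin{proof}
Let $\gamma_S=\sum_{i\in S}\gamma_i$. Since $\gamma_S(s)\le s$, the coalition pays $\int c(s)\,d\gamma_S\ge\int c(\gamma_S)\,d\gamma_S=C(\sum_{i\in S}q_i)$. The same bound for $N\setminus S$ gives the second claim.
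\end{proof}

\section{Symmetry and the Serial Rule}\label{sec:serial}

We now remove smoothness from the theorem of Moulin and Shenker (1992).

\begin{theorem}\label{thm:serial}
For a determinate rule $\xi$, the following are equivalent:
\begin{enumerate}
\item $\xi$ is the serial rule;
\item $\xi$ is anonymous and its shares are nonnegative;
\item $\xi$ is normalized and treats equals equally.
\end{enumerate}
\end{theorem}

Under either (2) or (3), we show that only the agents with the largest demand can have a price equal to marginal cost. Working backward from $q$, the path must then lower the largest demands together, and this is the serial path.

Nonnegativity cannot be dropped from (2). With two agents, charge the larger demand $b$ the amount $C(2b)/2$ and let the other agent pay the rest. This is the decreasing serial rule of de Frutos (1998), and it is also determinate. Leroux (2008) finds the same reversal in two-agent output sharing.

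\section{Sequential Rules}\label{sec:seq}

Theorem \ref{thm:path} allows the path to depend on the whole demand profile. A planner who learns an agent's demand only upon meeting it has less freedom.

\begin{definition}
A rule is \textbf{sequential} if there are paths $\gamma^q$, one to each profile $q$, with two properties.
\begin{enumerate}
\item (Marginal cost billing) $\xi_i(q)=\int_0^{|q|}c\,d\gamma_i^q$ for all $i$ and $q$.
\item (No anticipation) Let $s\le|q|$, and suppose that each agent $i$ has either $q_i=q_i'$ or $\gamma_i^q(s)<q_i\wedge q_i'$. Then $\gamma^{q'}=\gamma^q$ on $[0,s]$.
\end{enumerate}
\end{definition}

In (2) we have $\gamma^q(s)\le q'$, so $\gamma^{q'}$ is defined on $[0,s]$. The planner follows one path until some demand is met. She may then redraw it in light of who has left and when. Rules of this kind are not new; see Moulin (1999) and Leroux (2008).

A rule has \textbf{continuous prices} if each derivative $p_i=\partial\xi_i/\partial q_i$, taken from the right at $q_i=0$, exists and is continuous on $\R^n_+$. Nothing is required of the cross derivatives.

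\begin{theorem}\label{thm:seq}
A normalized rule with continuous prices is determinate if and only if it is sequential.
\end{theorem}

For sufficiency, two profiles are separated by the first agent whose different demands make themselves known. For necessity, we show that along a tight path each agent's price follows marginal cost up to some moment and is constant afterward. Since prices determine the profile, each point of the path depends only on the moments that have already passed.

\subsection{Examples}

The serial rule is sequential, and its prices $p_i(q)=c(\sum_j q_j\wedge q_i)$ are continuous. Theorem \ref{thm:seq} thus recovers the fact that it is determinate. The same holds for the priority rule. The class also contains rules that follow no fixed path.

\begin{example}
Serve three agents at equal rates until one demand is met. If it is agent $i$'s, then serve agent $i+1$ twice as fast as agent $i+2$, with indices taken modulo $3$, until a second demand is met. Finally, serve the remaining agent. Each agent's price is marginal cost at the time she finishes, and that time is continuous in $q$. The rule is therefore determinate.
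\end{example}

\subsection{A Non-Example}

A sequential rule with kinks need not be determinate.

\begin{example}\label{ex:kink}
Serve three agents at equal rates until one demand is met. If it is agent $3$'s, continue with the others at equal rates. Otherwise, serve agent $3$ in full before resuming with the remaining agent. The shares are the serial shares at $(q_1\wedge q_2,\,q_1\wedge q_2,\,q_3)$, with the rest of the cost charged to the larger of $q_1$ and $q_2$. They are continuous.

Compare $q=(\frac12,\frac12,3)$ with $q'=(1,1,3)$. For agents $1$ and $2$, the difference quotient is at most $c(3)$, while $p_i^+(q)=c(4)$. Nobody separates the two profiles. Agents $1$ and $2$ can coordinate on either, because each is sent to the back of the line if she continues alone.
\end{example}

\section{A Three Agent Example with Anticipation}\label{sec:example}

We next show that a determinate rule with kinks need not be sequential. Let $n=3$ and $C(s)=s^2/2$. For $z=(a,b)$, define
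\[L=\{z\in\R^2_+: a+2b\le3\},\qquad F(z,t)=C(a+b+t)-\tfrac32(a^2+b^2).\]
The function $F$ is strictly concave in $z$. Given $q$, let $z=(a,b)$ maximize $F(\cdot,q_3)$ over the points of $L$ with $a\le q_1$ and $b\le q_2$. Put $\mu=a+b+q_3$ and
\begin{align*}
\xi_1(q)&=\tfrac32a^2+C(\mu+q_1-a)-C(\mu),\\
\xi_2(q)&=\tfrac32b^2+C(|q|)-C(\mu+q_1-a),\\
\xi_3(q)&=F(z,q_3).
\end{align*}
Agents $1$ and $2$ receive early allotments $a$ and $b$, subject to the joint cap $L$. They receive the rest of their demands after agent $3$ has finished.

\begin{proposition}\label{prop:example}
This rule is normalized and determinate, but it is not sequential.
\end{proposition}

At $q=(3,3,1)$ the early allotments are $(1,1)$, and at $q=(3,3,15)$ they are $(3,0)$. So a larger demand by agent $3$ transfers to agent $1$ a unit that agent $2$ would already have received. This looks like an opening for collusion between agents $1$ and $3$. However, the allotments maximize agent $3$'s payment, so by the envelope theorem the transfer has no first-order effect on her, and her price is still $\mu$.

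\section{Discussion and Further Directions}\label{sec:disc}

Theorem \ref{thm:serial} shows that the smoothness assumption of Moulin and Shenker (1992) excludes no continuous rule of interest. In particular, bounds on the equilibrium surplus of the serial rule, such as those of Egozcue (2026), cannot be improved by switching to another anonymous determinate rule with nonnegative shares. We do not know whether continuity can also be dropped. Our proof uses it to apply Brouwer's theorem and to take limits.

For asymmetric rules, kinks matter. Example \ref{ex:kink} and Proposition \ref{prop:example} show that neither direction of Theorem \ref{thm:seq} survives them. For rules with kinks, Proposition \ref{prop:test} gives an exact test and Theorem \ref{thm:path} gives a necessary form, but we do not have a recipe that generates all the determinate ones.

We have considered a single good. Moulin (1999) and Friedman (2002) allow each agent her own good and a supermodular cost. Our bound on prices relies on there being one marginal cost, and extending it to that setting would require a different argument.

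\section{Appendix}

\subsection{Preliminary Observations}

Suppose that a rule is convex in own demands. Then $p_i^+$ is an infimum of continuous difference quotients, so it is upper semicontinuous. Likewise $p_i^-$ is lower semicontinuous, including at $q_i=0$, since prices are nonnegative.

Each payoff $u_i(t,\xi_i(t,q_{-i}))$ is continuous and quasi-concave in $t$, and best responses do not exceed the satiation level. By Kakutani's theorem, any group of agents has an equilibrium when the demands of the others are fixed.

We often use the utility $m(t\wedge K)-y$, which we call \textbf{linear with slope $m$ and cap $K$}. A demand $q_i\le K$ is a best response for it if and only if $p_i^-(q)\le m$ and, in case $q_i<K$, also $m\le p_i^+(q)$.

The following covering lemma is classical; see Scarf (1967).

\begin{lemma}\label{lem:cover}
Let closed sets $F_1,\dots,F_k$ cover the simplex $\{v\in\R^k_+:|v|=1\}$, and let each $F_j$ contain the face $v_j=0$. Then the sets have a common point.
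\end{lemma}

\begin{proof}
Otherwise, map $v$ to the point of the simplex whose $j$th coordinate is proportional to the distance from $v$ to $F_{j+1}$, with indices modulo $k$. By Brouwer's theorem there is a fixed point $v$. It lies in some $F_{j+1}$, so $v_j=0$. Then $v\in F_j$, so $v_{j-1}=0$. Continuing gives $v=0$, which is impossible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:test} and Corollary \ref{cor:gsp}}

\paragraph{Necessity of convexity.} Fix $i$, demands $q^0_{-i}$, and numbers $0\le a<b<K$. Give each $j\ne i$ the linear utility with slope $M>0$ and cap $q_j^0$. Give $i$ the linear utility with slope $\theta\ge0$ and cap $K$. Shares are strictly increasing, so the equilibrium $q$ lies in the box defined by the caps. It is unique and has a closed graph, so it is continuous in $\theta$.

Let $\omega$ bound the oscillation of every share on the box. Each agent could demand her cap, so $M(q_j^0-q_j)\le\omega$ and $\theta(K-q_i)\le\omega$. At $\theta=0$ we have $q_i=0$. Hence some $\theta$ gives $q_i=b$. Since $b$ is then a best response,
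\[\xi_i(b,q_{-i})\le\frac{K-b}{K-a}\,\xi_i(a,q_{-i})+\frac{b-a}{K-a}\,\xi_i(K,q_{-i}).\]
As $M\to\infty$, $q_{-i}\to q^0_{-i}$, so the inequality holds at $q^0_{-i}$.

\paragraph{Necessity of separation.} Suppose that nobody separates $q\ne q'$. Fix $i$, and label the profiles so that $q_i\le q_i'$. Let $m=p_i^+(q)$ and $m'=p_i^-(q')$, and define the supporting lines
\[\ell(t)=\xi_i(q)+m(t-q_i),\qquad \ell'(t)=\xi_i(q')+m'(t-q_i').\]
Put $d=\ell'(q_i)-\xi_i(q)$ and $d'=\ell(q_i')-\xi_i(q')$. If $q_i=q_i'$, then $d=-d'$. If $q_i<q_i'$, then $i$ separates exactly when $d$ and $d'$ are nonpositive and not both zero. So in every case $d>0$, or $d'>0$, or $d=d'=0$.

The rest of the construction treats the two profiles symmetrically, so assume that $d>0$ or $d=d'=0$. Choose $\varepsilon>0$ with $d+\varepsilon d'\ge0$, and $K\ge\max\{q_i,q_i'\}$. The concave function
\[u_i(t,y)=\min\{\ell'(t\wedge K)-y,\ d+\varepsilon(\ell(t\wedge K)-y)\}\]
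belongs to $\U$. Against $q_{-i}$ it is at most $d$, and $q_i$ attains $d$. Against $q'_{-i}$ it is at most $0$, and $q_i'$ attains $0$. Doing this for every agent makes both profiles equilibria.

\paragraph{Sufficiency.} An equilibrium exists by the preliminary observations. Suppose that $q_i$ is a best response to $q_{-i}$. The bundles that $i$ strictly prefers to $(q_i,\xi_i(q))$ form a convex, relatively open set, disjoint from the epigraph of $\xi_i(\cdot,q_{-i})$. So a line through her bundle has the two sets on opposite sides. It is not vertical, since the epigraph extends over all $t\ge0$ and the preferred set contains bundles with arbitrarily large $t$. Its slope is nonnegative by monotonicity of $u_i$, and is therefore a price at $q$. Bundles above the line are strictly worse for $i$, and bundles on it are weakly worse.

If $i$ separates $q$ and $q'$, then her bundle at $q'$ is on or above this line, so she weakly prefers her bundle at $q$. If she is also best responding at $q'$, the reverse holds too. The slopes of the two lines differ, so one of the two preferences is strict, a contradiction. Thus there is only one equilibrium.

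For the corollary, let a coalition move the outcome from the equilibrium $q$ to $q'\ne q$. An agent who separates the two does not gain. She belongs to the coalition, because an outsider keeps her demand in the first scenario and is best responding at both profiles in the second. \qed

\subsection{Proof of Proposition \ref{prop:lip}}

Suppose that $g=\xi_i(\cdot,q_{-i})$ is not strictly convex. Then there is an interval $[a,b]$, with $a<b$, on which $g$ lies on or above its chord. Give $i$ the utility $v(t)-y$, where $v$ has a large slope $M$ on $[0,a]$, has the slope of the chord on $[a,b]$, and is constant afterward. Give each $j\ne i$ the linear utility with slope $M$ and cap $q_j$. If $M$ exceeds the relevant Lipschitz constants, both $(a,q_{-i})$ and $(b,q_{-i})$ are equilibria.

So $g$ is strictly convex and, being nondecreasing, strictly increasing. The proof that separation is necessary used only convexity and the absence of multiple equilibria. Proposition \ref{prop:test} now applies. \qed

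\subsection{Proof of Theorem \ref{thm:path}}

Throughout this subsection $\xi$ is determinate. The first lemma provides the basic step.

\begin{lemma}\label{lem:step}
Let $q\ne0$ have support $P$, and split $P$ into disjoint sets $U$ and $D$, either of which may be empty. Put $m_j=p_j^+(q)$ for $j\in U$ and $m_j=p_j^-(q)$ for $j\in D$. If $0<h<\min_{j\in P}q_j$, then there is a profile $x$ with support $P$ and $\sum_j|x_j-q_j|=h$ such that
\begin{align*}
&\xi_j(x)-\xi_j(q)>m_j(x_j-q_j)-h^2 &&\text{for } j\in P,\\
&x_j>q_j\ \text{ and }\ p_j^-(x)>m_j &&\text{for } j\in U,\\
&x_j<q_j\ \text{ and }\ p_j^+(x)<m_j &&\text{for } j\in D.
\end{align*}
\end{lemma}

\begin{proof}
The profiles with support $P$, at distance $h$ from $q$, and with $x_j\ge q_j$ on $U$ and $x_j\le q_j$ on $D$, form a simplex. Let $F_j$ be the set of its points at which one of the displayed inequalities for $j$ fails. This set is closed by semicontinuity, and it contains the face $x_j=q_j$.

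If $j$ separates $q$ and $x$, then all her inequalities hold, so $x\notin F_j$. By Proposition \ref{prop:test}, the sets $F_j$ have no common point. By Lemma \ref{lem:cover}, they do not cover the simplex. Any uncovered point will do.
\end{proof}

Call $q$ \textbf{eligible} if $q\gg0$, or if $\xi$ is normalized and $q\ne0$. At every profile with the same support as an eligible profile, the agents in that support bear the whole cost.

\begin{lemma}\label{lem:marginal}
At an eligible profile $q$, some agent $j$ has $q_j>0$ and $p_j^-(q)=p_j^+(q)=c(|q|)$. We call her a \textbf{marginal agent}.
\end{lemma}

\begin{proof}
Suppose not. Let $D$ consist of the agents in the support with $p_j^-(q)<c(|q|)$, and let $U$ consist of the others in the support. Every $j\in U$ has $p_j^+(q)>c(|q|)$. So there is $\delta>0$ such that, in Lemma \ref{lem:step},
\[(m_j-c(|q|))(x_j-q_j)\ge\delta|x_j-q_j|\qquad\text{for all }j\in P.\]
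Summing the first inequality of that lemma over $P$ gives
\[C(|x|)-C(|q|)>c(|q|)(|x|-|q|)+\delta h-nh^2.\]
For small $h$, this contradicts the differentiability of $C$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $\xi$ is normalized, then $p_j^+(q)\le c(|q|)$ for all $j$ and $q$.
\end{lemma}

\begin{proof}
Fix $K>0$. For $m\in[0,c(K))^n$, let $x(m)$ be the equilibrium for linear utilities with slopes $m$ and cap $K$. It is unique and has a closed graph, so it is continuous in $m$. If $x(m)\ne0$, a marginal agent $k$ has $c(|x(m)|)\le m_k<c(K)$. So no cap is reached, and
\begin{equation}\label{eq:select}
c(|x(m)|)=m_k\quad\text{for some $k$ with }x_k(m)>0.
\end{equation}

Suppose that $m_j$ is the unique largest slope and exceeds $c(0)$. Consider the slopes $m^\theta=(m_j,\theta m_{-j})$ for $\theta\in[0,1]$. Normalization gives $p_j^+(0)=c(0)$, so $x(m^\theta)\ne0$. By \eqref{eq:select}, the continuous function $c(|x(m^\theta)|)$ is always either equal to $m_j$ or at most $\max_{k\ne j}m_k$. At $\theta=0$ only $j$ has a positive demand, so the function equals $m_j$. It therefore equals $m_j$ at $\theta=1$. By continuity, $c(|x(m)|)=\max_k m_k$ whenever this maximum exceeds $c(0)$.

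Let $\bar c=\sup c$, which may be infinite. If $m$ is a vector of prices at $q$ with $\max_km_k<\bar c$, then $q=x(m)$ for large $K$. Hence
\begin{equation}\label{eq:max}
\max_km_k\le c(|q|).
\end{equation}
Let $A$ be the set of profiles at which every $p_j^+$ is less than $\bar c$. It is open and contains $0$, and by \eqref{eq:max} the lemma holds on it.

If $q$ is a limit of points of $A$, then $p_k^-(q)\le c(|q|)$ for all $k$. If some $p_j^+(q)$ exceeded $c(|q|)$, we could choose $m_j$ slightly above $c(|q|)$ and $m_k=p_k^-(q)$ for $k\ne j$, contradicting \eqref{eq:max}. So $q\in A$. Being open, closed and nonempty, $A$ is all of $\R^n_+$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $q$ be eligible with support $P$. Suppose that $p_j^-(x)\le c(|x|)$ for all $j$ and all $x$ with support $P$. Then there are $s_0<|q|$ and a nondecreasing map $\gamma:[s_0,|q|]\to\R^n_+$, with $|\gamma(s)|=s$ and $\gamma(|q|)=q$, such that $\gamma(s_0)$ has a smaller support than $q$ and, for every $j$:
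\begin{enumerate}
\item[(i)] $\xi_j(\gamma(s'))-\xi_j(\gamma(s))=\int_s^{s'}c\,d\gamma_j$ whenever $s\le s'$;
\item[(ii)] $\gamma_j$ is constant near every $s$ at which $p_j^+(\gamma(s))<c(s)$;
\item[(iii)] $\gamma_j$ is constant near $|q|$ if $p_j^-(q)<c(|q|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $h>0$. Starting from $x^0=q$, apply Lemma \ref{lem:step} with $D=P$ for as long as all coordinates in $P$ exceed $h$. This gives profiles $x^0,x^1,\dots$ with support $P$ whose totals fall by $h$ at each step. For $j\in P$,
\begin{equation}\label{eq:euler}
\xi_j(x^k)-\xi_j(x^{k+1})<p_j^-(x^k)(x_j^k-x_j^{k+1})+h^2,\qquad p_j^-(x^{k+1})<p_j^-(x^k).
\end{equation}
There are at most $|q|/h$ steps. Interpolate linearly, parameterize by the total, and extend the curve by a constant below its last point. These curves are nondecreasing and $1$-Lipschitz. Along a subsequence with $h\to0$ they converge uniformly, and their last totals converge to some $s_0$. Let $\gamma$ be the limit on $[s_0,|q|]$. Some coordinate in $P$ vanishes at $\gamma(s_0)$. The claims are trivial for $j\notin P$.

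Let $j\in P$ and $\delta\ge0$. Suppose that, for all small $h$ in the subsequence, $p_j^-(x^k)\le c(|x^k|)-\delta$ at every $x^k$ whose total lies in $[s,s']$. Sum \eqref{eq:euler} over these steps. The error terms add up to at most $|q|h$. The Stieltjes sums converge, since $c$ is continuous and the monotone curves converge uniformly. So
\begin{equation}\label{eq:limit}
\xi_j(\gamma(s'))-\xi_j(\gamma(s))\le\int_s^{s'}(c-\delta)\,d\gamma_j.
\end{equation}
By hypothesis we may always take $\delta=0$. Summed over $P$, both sides then equal $C(s')-C(s)$. So each inequality is an equality, which is (i).

Comparing (i) with \eqref{eq:limit}, $\gamma_j$ is constant on any interval where we may take $\delta>0$. In case (ii) we may do so near $s$, by upper semicontinuity of $p_j^+$. In case (iii) we may do so near $|q|$, because \eqref{eq:euler} gives $p_j^-(x^k)\le p_j^-(q)$.
\end{proof}

If $\xi$ is normalized, Lemma \ref{lem:bound} verifies the hypothesis of Lemma \ref{lem:descent} at every $q\ne0$. Apply that lemma to $q$, then to $\gamma(s_0)$, and so on. The support shrinks each time, so we reach $0$ after at most $n$ applications. The pieces form a tight marginal cost path, which also satisfies (iii). \qed

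\subsection{Proof of Theorem \ref{thm:serial}}

The serial rule plainly satisfies (2) and (3). We show that each of them implies
\begin{equation}\label{eq:star}
\text{if $q\gg0$, then } p_j^+(q)\le c(|q|),\ \text{with strict inequality when } q_j<\max_kq_k,
\end{equation}
and that \eqref{eq:star} leads to the serial rule.

\paragraph{From (2) to \eqref{eq:star}.} By anonymity, agents with equal demands have the same prices. If $q_i<q_j$, then $i$ or $j$ separates $q$ from the profile in which their demands are exchanged. By anonymity, either case gives
\begin{equation}\label{eq:order}
p_i^+(q)<p_j^-(q).
\end{equation}

Consider the convex set $O=\{q:0<q_1\le\dots\le q_{n-1}<q_n\}$ and its relatively closed subsets
\[A=\{q\in O:p_n^-(q)\le c(|q|)\},\qquad B=\{q\in O:p_{n-1}^+(q)\ge c(|q|)\}.\]
They are disjoint by \eqref{eq:order}. They cover $O$ by Lemma \ref{lem:marginal} and \eqref{eq:order}. So one of them is empty.

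Suppose that $A$ is empty, and fix $b>0$. At $(a,\dots,a,b)$ with $0<a<b$, agent $n$ is not marginal, so all the others are. Let $f(a)$ be their common share. Two such profiles, with $a<a'$, must be separated by one of these agents, so
\[c((n-1)a+b)\le\frac{f(a')-f(a)}{a'-a}\le c((n-1)a'+b).\]
Thus $f'(a)=c((n-1)a+b)$, and agent $n$'s share $C((n-1)a+b)-(n-1)f(a)$ does not depend on $a$. By continuity,
\[\xi_n(0,\dots,0,b)=\xi_n(b,\dots,b)=C(nb)/n>C(b).\]
Some other share is then negative, contrary to (2).

So $A=O$. By lower semicontinuity, $p_n^-(q)\le c(|q|)$ whenever $0<q_1\le\dots\le q_n$. At such a profile, \eqref{eq:order} forces a marginal agent to have the largest demand. Anonymity and \eqref{eq:order} now give \eqref{eq:star}.

\paragraph{From (3) to \eqref{eq:star}.} The weak inequality is Lemma \ref{lem:bound}. Suppose that $q\gg0$, $q_j<q_i$ and $p_j^+(q)=c(|q|)$. Call this number $\lambda$. Apply Lemma \ref{lem:step} with $U=\{j\}$ and small $h$. We obtain a profile $w$ with $w_j<w_i$, with $p_k^-(w)<\lambda$ for all $k\ne j$, and with $c(|w|)\ge p_j^-(w)>\lambda$. The set
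\[Z=\{x\in\R^n_+: x_j\le x_i,\ \text{and}\ x_k\le w_k\ \text{and}\ p_k^-(x)\le\lambda\ \text{for all }k\ne j\}\]
is compact and contains $w$. Let $z$ have the largest total in $Z$. Then $c(|z|)>\lambda$, so the marginal agent at $z$ is $j$.

If $z_j<z_i$, apply Lemma \ref{lem:step} at $z$ with $U=\{j\}$ and small $h$. This gives $x\in Z$ with $c(|x|)\ge p_j^-(x)>c(|z|)$, contrary to the choice of $z$. So $z_j=z_i$.

Take the path $\gamma$ to $z$ constructed for Theorem \ref{thm:path}. By (iii), only $j$ is served near its end, so $\gamma_j<\gamma_i$ just before time $|z|$. Let $s$ be the last earlier time at which $\gamma_i=\gamma_j$; it exists because $\gamma(0)=0$. The two agents have equal shares at both $s$ and $|z|$. Integration by parts gives the contradiction
\[0=\int_s^{|z|}c\,d(\gamma_i-\gamma_j)=-\int_s^{|z|}(\gamma_i-\gamma_j)\,dc<0.\]

\paragraph{From \eqref{eq:star} to (1).} Let $q\gg0$. By \eqref{eq:star}, Lemma \ref{lem:descent} applies. Take its curve $\gamma$, and let $M(s)=\max_k\gamma_k(s)$. Suppose that $\gamma(s)\gg0$ and $\gamma_j(s)<M(s)$. Let $s'$ be the last time with $\gamma_j(s')=\gamma_j(s)$. Then $\gamma_j(s')<M(s')$, so $\gamma_j$ is constant near $s'$ by \eqref{eq:star} and (ii). Hence $s'=|q|$, that is, $\gamma_j(s)=q_j$.

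It follows that $\gamma_j(s)=q_j\wedge M(s)$ for all $j$ whenever $\gamma(s)\gg0$. By continuity, this also holds at the last time at which some coordinate vanishes, so $M=0$ at that time. Thus $\gamma$ starts at $0$ and is the serial path. Under either (2) or (3) we have $\xi(0)=0$, so (i) gives the serial shares at $q$. Continuity extends the formula to all profiles. \qed

\subsection{Proof of Theorem \ref{thm:seq}}

\paragraph{Sufficiency.} We begin with a fact about all sequential rules.

\begin{lemma}\label{lem:time}
A sequential rule is convex in own demands. If $0<v\le q_i$ and $\tau(v)$ is the first time at which $\gamma_i^q$ reaches $v$, then $p_i^-(v,q_{-i})=c(\tau(v))$.
\end{lemma}

\begin{proof}
By no anticipation and continuity, the paths to $q$ and to $(v,q_{-i})$ agree up to time $\tau(v)$. So
\[\xi_i(v,q_{-i})=\int_0^{\tau(v)}c\,d\gamma_i^q=\int_0^vc(\tau(w))\,dw.\]
The last integrand is increasing and left-continuous.
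\end{proof}

Let $\xi$ be sequential with continuous prices, and let $q,q'\gg0$ be distinct. Let $\tau$ be the first time along $\gamma^q$ at which some agent $i$ with $q_i\ne q_i'$ reaches $q_i\wedge q_i'$. The two paths agree on $[0,\tau]$. Relabel them so that $\Delta=q_i'-q_i>0$.

By Lemma \ref{lem:time}, $p_i(q)=c(\tau)$, and $i$ finishes along $\gamma^{q'}$ at a time $\tau'$ with $c(\tau')=p_i(q')$. She receives her last $\Delta$ units between $\tau$ and $\tau'$, at a rate of at most one. Therefore
\[p_i(q)+\kappa\le\frac{\xi_i(q')-\xi_i(q)}{\Delta}\le p_i(q'),\quad\text{where}\quad \kappa=\min_{0\le t\le S}\left\{\frac{C(t+\Delta)-C(t)}{\Delta}-c(t)\right\}>0\]
and $S$ is any upper bound on the two totals. So $i$ separates the profiles.

For arbitrary distinct profiles, add $\varepsilon$ to every coordinate of both and let $\varepsilon\to0$. Along a subsequence the same agent satisfies these inequalities, with the same $\Delta$ and $\kappa$. Prices are continuous, so she separates the limits. Proposition \ref{prop:test} shows that $\xi$ is determinate.

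\paragraph{Necessity.} Let $\xi$ be determinate and normalized, with continuous prices. An agent with the same demand or the same $p_j$ at two profiles does not separate them. Hence
\begin{equation}\label{eq:unique}
\text{if every $j$ has $x_j=x_j'$ or $p_j(x)=p_j(x')$, then $x=x'$.}
\end{equation}
Let $T(x)=\{j:p_j(x)=c(|x|)\}$. This set is nonempty by Lemma \ref{lem:marginal}, and $T(0)=N$. By Lemma \ref{lem:bound}, agents outside it have $p_j(x)<c(|x|)$.

\begin{lemma}\label{lem:prices}
Along any tight path $\gamma$ to $q$, we have $p_j(\gamma(s))=p_j(q)\wedge c(s)$ for all $j$ and $s$.
\end{lemma}

\begin{proof}
We prove the following claim by induction on the size of $T(x)$.

\medskip\noindent\emph{Claim.} If $\gamma$ is a tight path to $x$ and $j\notin T(x)$, then $p_j(\gamma(s))$ is constant for $s$ near $|x|$.\medskip

We use two facts repeatedly. Initial segments of tight paths are tight. And a continuous function that is locally constant to the left of every point of an interval is constant on that interval.

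Let $T=T(x)$ have $r$ elements, and assume the claim for smaller sets. We may suppose $T\ne N$, so $x\ne0$.

\emph{Step 1.} Consider a tight path $\beta$ and times $a<b$ such that $T(\beta(b))=T$ and $T(\beta(s))\subseteq T$ on $[a,b]$. We show that $T(\beta(s))=T$ on $[a,b]$. Suppose that $k\in T$ is missing at time $s$, and let $s'$ be the first later time at which she is present. Between these times the sets have fewer than $r$ elements and exclude $k$. So $p_k$ is constant there, by the induction hypothesis. This gives $p_k(\beta(s'))=p_k(\beta(s))<c(s)<c(s')$, a contradiction.

\emph{Step 2.} Let $\mu=c(|x|)$ and $K=|x|+1$. For $\varepsilon>0$, fix the demands outside $T$ as in $x+\varepsilon e_j$. Let the agents in $T$ play an equilibrium with linear utilities of slope $\mu$ and cap $K$. Call the resulting profile $x^\varepsilon$.

Let $\bar x$ be a limit point of $x^\varepsilon$ as $\varepsilon\to0$. It agrees with $x$ outside $T$. Each $k\in T$ is best responding with the same utility at both $x$ and $\bar x$, so she does not separate them. Hence $x^\varepsilon\to x$.

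For small $\varepsilon$, no cap is reached and $T(x^\varepsilon)\subseteq T$. So $\mu$ is a price at $x^\varepsilon$ for every agent in $T$, and a marginal agent at $x^\varepsilon$ lies in $T$. This gives $c(|x^\varepsilon|)=\mu$. Each $k\in T$ then has $\mu\le p_k(x^\varepsilon)\le\mu$. We conclude that $|x^\varepsilon|=|x|$ and $T(x^\varepsilon)=T$.

\emph{Step 3.} Choose $\rho\in(0,|x|)$ such that $T(y)\subseteq T$ for all $y$ within $\ell_1$ distance $2\rho$ of $x$. Take $\varepsilon$ small enough that $x^\varepsilon$ is within $\rho$ of $x$, and let $\gamma^\varepsilon$ be a tight path to $x^\varepsilon$. Fix $s\in[|x|-\rho,|x|]$.

From time $s$ on, both paths stay within $2\rho$ of $x$. By tightness, the agents outside $T$ have constant demands and shares along each of them. By Step 1, the agents in $T$ have $p_k=c(s)$ at both $\gamma(s)$ and $\gamma^\varepsilon(s)$. So $j$ is the only agent who can separate these two profiles, and likewise $x$ and $x^\varepsilon$. Her difference quotient $\sigma_\varepsilon$ is the same for the two pairs. Thus
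\[p_j(\gamma(s))\le\sigma_\varepsilon\le p_j(\gamma^\varepsilon(s)),\qquad p_j(x)\le\sigma_\varepsilon\le p_j(x^\varepsilon).\]
As $\varepsilon\to0$, every limit point of $\gamma^\varepsilon(s)$ equals $\gamma(s)$, by \eqref{eq:unique}. Taking limits gives $p_j(\gamma(s))=p_j(x)$, which proves the claim.

Now let $\gamma$ be a tight path to $q$. By the claim, $p_j(\gamma(s))$ is constant on every interval on which it is below $c(s)$. It starts at $c(0)$. Once it falls behind $c(s)$ it never catches up, because $c$ is increasing. The formula follows.
\end{proof}

Choose a tight path $\gamma^q$ to each $q$. These paths satisfy marginal cost billing. Define $\tau_j(q)\in[0,|q|]$ by $c(\tau_j(q))=p_j(q)$. By Lemma \ref{lem:prices} and tightness, $\gamma_j^q(s)=q_j$ for all $s\ge\tau_j(q)$.

Let $q$, $q'$ and $s$ be as in the no anticipation condition, and write $\tau=\tau(q)$ and $\tau'=\tau(q')$. Let $t$ be the least value of $\tau_j\wedge\tau_j'$ among agents with $\tau_j\ne\tau_j'$, or $t=\infty$ if there are none. By Lemma \ref{lem:prices} and \eqref{eq:unique}, the two paths agree on $[0,t\wedge s]$. It remains to rule out $t<s$.

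Suppose $t<s$, and let $R$ be the set of agents with $\tau_j\ne\tau_j'$ and $\tau_j\wedge\tau_j'=t$. For $j\in R$, the common value $\gamma_j^q(t)=\gamma_j^{q'}(t)$ is $q_j$ or $q_j'$. So $\gamma_j^q(s)\ge q_j\wedge q_j'$, and the hypothesis forces $q_j=q_j'$. Both paths have therefore met $j$'s demand by time $t$.

At a time $t'$ slightly after $t$, the agents in $R$ have equal demands on the two paths, and the other agents have equal prices. By \eqref{eq:unique}, $\gamma^q(t')=\gamma^{q'}(t')$. But an agent in $R$ has price $c(t)$ on one path and a higher price on the other, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:example}}

The shares add up to $C(|q|)$. The maximizer $z$ is unique and its constraint set varies continuously, so $z$ and the shares are continuous. If $q_1=0$ or $q_2=0$, the corresponding share vanishes. If $q_3=0$, then $z=0$ and $\xi_3=0$. The gradient of $F$ in $z$ is $(\mu-3a,\mu-3b)$. Allotments can always be reduced, so $3a\le\mu$ and $3b\le\mu$ at the maximizer.

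\paragraph{Convexity.} Fix $q_2$ and $q_3$, and let $\bar a$ be agent $1$'s allotment when the constraint $a\le q_1$ is dropped. If $q_1<\bar a$, then $a=q_1$ by concavity, and $\xi_1=\frac32q_1^2$. If $q_1\ge\bar a$, we say that she is \emph{saturated}. On this range $z$ and $\mu$ do not depend on $q_1$, and her share has slope $\mu+q_1-\bar a\ge3\bar a$. So her share is strictly increasing and strictly convex.

The same argument applies to agent $2$, whose slope is $|q|$ once she is saturated. Agent $3$'s share is a maximum of convex functions of $q_3$. By the envelope theorem its derivative is $\mu\ge q_3$, so it is also convex and strictly increasing.

\paragraph{Separation.} Let $q\ne q'$ have allotments $z=(a,b)$ and $z'=(a',b')$. Suppose first that $a<a'$ and agent $1$ is not saturated at $q$. Her bundle at $q$ is $(a,\frac32a^2)$, and $p_1^+(q)=3a$. Her schedule against $q'_{-1}$ equals $\frac32t^2$ on $[0,a']$, so it passes through this bundle with the same right slope. By strict convexity, she separates the profiles. The same applies to agent $2$, and with $q$ and $q'$ exchanged.

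We may therefore assume that an agent is saturated at one profile whenever her allotment is larger at the other. We claim that
\begin{equation}\label{eq:F}
F(z',q_3)\le F(z,q_3)\quad\text{and}\quad F(z,q_3')\le F(z',q_3'),
\end{equation}
with strict inequalities unless $z=z'$. By symmetry, it suffices to prove the first. If at most one coordinate of $z'$ exceeds that of $z$, then $z'$ is feasible at $q$ once the constraint of a saturated agent is dropped, and dropping it leaves $z$ the unique maximizer. If both coordinates do, then $a+2b<3$. Saturation then makes both partial derivatives of $F$ nonpositive at $z$, and strict concavity gives the claim.

If $\Delta=q_3'-q_3>0$, then \eqref{eq:F} gives
\[\mu\Delta<F(z,q_3')-F(z,q_3)\le\xi_3(q')-\xi_3(q)\le F(z',q_3')-F(z',q_3)<\mu'\Delta,\]
so agent $3$ separates. The case $q_3'<q_3$ is symmetric.

If $q_3=q_3'$, then \eqref{eq:F} gives $z=z'$ and $\mu=\mu'$. When $q_1<q_1'$, agent $1$'s difference quotient lies strictly between $\mu+q_1-a\ge p_1^+(q)$ and $\mu+q_1'-a=p_1^-(q')$, so she separates. When $q_1=q_1'$ and $q_2<q_2'$, agent $2$'s quotient lies strictly between $|q|\ge p_2^+(q)$ and $|q'|=p_2^-(q')$, so she separates. By Proposition \ref{prop:test}, the rule is determinate.

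\paragraph{Anticipation.} At $q=(3,3,1)$ the gradient of $F$ vanishes at $z=(1,1)$, and $\mu=3$. At $q'=(3,3,15)$ the gradient at $z'=(3,0)$ is $9\cdot(1,2)$, so $z'$ maximizes $F$ over $L$. Hence
\[p_3^-(3,3,1)=3,\qquad p_2^-(3,1,1)=3,\qquad p_2^-(3,1,15)=19.\]
Suppose that the rule is sequential. By Lemma \ref{lem:time}, agents $2$ and $3$ both first reach one unit along $\gamma^q$ at time $3$. By no anticipation, $\gamma^{q'}$ agrees with $\gamma^q$ up to that time. But Lemma \ref{lem:time} also says that agent $2$ first reaches one unit along $\gamma^{q'}$ at time $19$, a contradiction. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item de Frutos, M. A. (1998): ``Decreasing Serial Cost Sharing under Economies of Scale,'' \emph{Journal of Economic Theory}, 79, 245--275.
\item Egozcue, M. (2026): ``Efficiency and Fairness in Cost Sharing: Resolving Moulin's Conjectures,'' arXiv:2612.26455.
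\item Friedman, E. J. (2002): ``Strategic Properties of Heterogeneous Serial Cost Sharing,'' \emph{Mathematical Social Sciences}, 44, 145--154.
\item Friedman, E. J. (2004): ``Paths and Consistency in Additive Cost Sharing,'' \emph{International Journal of Game Theory}, 32, 501--518.
\item Friedman, E. J., and H. Moulin (1999): ``Three Methods to Share Joint Costs or Surplus,'' \emph{Journal of Economic Theory}, 87, 275--312.
\item Leroux, J. (2008): ``Profit Sharing in Unique Nash Equilibrium: Characterization in the Two-Agent Case,'' \emph{Games and Economic Behavior}, 62, 558--572.
\item Moulin, H. (1999): ``Incremental Cost Sharing: Characterization by Coalition Strategy-Proofness,'' \emph{Social Choice and Welfare}, 16, 279--320.
\item Moulin, H., and S. Shenker (1992): ``Serial Cost Sharing,'' \emph{Econometrica}, 60, 1009--1037.
\item Satterthwaite, M. A., and H. Sonnenschein (1981): ``Strategy-Proof Allocation Mechanisms at Differentiable Points,'' \emph{Review of Economic Studies}, 48, 587--597.
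\item Scarf, H. (1967): ``The Approximation of Fixed Points of a Continuous Mapping,'' \emph{SIAM Journal on Applied Mathematics}, 15, 1328--1343.
\item Shenker, S. (1992): ``On the Strategy-Proof and Smooth Allocation of Private Goods in a Production Economy,'' mimeo, Xerox PARC.
\end{list}
}

\end{document}
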